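\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}[2]{\langle #1|#2\rangle}
\newcommand{\tz}{\tilde z}
\newcommand{\bp}{\bar\psi}

\begin{document}

\title{EXACT CONTINUUM FUNCTIONAL INTEGRALS FOR HUBBARD OPERATORS\\
AND\\ A CONTROLLED PROJECTION FOR STRONG INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a functional integral for lattice electrons without double occupancy which is exact in continuous time. It contains one spin direction and one Grassmann field per site. The spins diffuse, so that the measure is a probability measure on continuous paths. The Lagrangian is that of Wiegmann with explicit additional terms. The result does not depend on the diffusion constant $\nu$, and no limit or infinite normalization is needed. For the $U=\infty$ Hubbard model and the $t$--$J$ model the partition function becomes the mean value of a single determinant. We characterize all Hamiltonians in the constrained space which have a representation of this kind, and show that the Hubbard model with finite $U$ has none. For the latter we give a Wiener integral whose free energy per site is correct up to $O(t^2/\nu)$, uniformly in the volume and in $U$. This makes the projection $U\to\infty$ a controlled limit.
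\end{abstract}

\maketitle

\section{Introduction}

The Hubbard model at strong coupling and the $t$--$J$ model are the standard descriptions of a doped Mott insulator. Their electrons move in a Fock space from which doubly occupied sites have been removed. Field theories of holes in a fluctuating spin background therefore start from a functional integral in this constrained space.

One way to obtain it is to introduce slave particles and Lagrange multipliers. Another is to expand in $t/U$ in a rotating spin frame \cite{Schulz,Dupuis}. The most economical way uses coherent states of the Hubbard operators, with a spin direction and one Grassmann variable at each site \cite{Wiegmann}. T\"ungler and Kopp \cite{TK} observed that the resulting integral cannot be normalized. They asked for a formulation with one Grassmann field which gives the right partition function and whose measure has a continuum limit. Their own proposal keeps the doubly occupied states, and its continuum limit remains formal. Later work has corrected the integral on a time lattice \cite{FK}, but to our knowledge no continuum measure has been found.

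In this paper we solve this problem. For an arbitrary finite lattice we obtain:\\
(i) an exact integral over continuous spin paths, entirely within the constrained space, for every number conserving Hamiltonian with one- and two-site terms;\\
(ii) an exact determinant formula for the $t$--$J$ model;\\
(iii) a necessary and sufficient condition for such a representation to exist;\\
(iv) for finite $U$, where it does not exist, a Wiener integral with an error bound which is uniform in the volume and in $U$.

The plan is as follows. We first review the earlier formulations. Then we determine how a Hamiltonian acts on a coherent state, and read off the measure and the Lagrangian. We integrate out the holes and test the result on one and two sites. Finally we turn to finite $U$ and to the projection. Two estimates are proved in the appendices.

\section{Functional Integral Formulations in the Constrained Space}

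We consider $L$ sites with Hermitian hopping $t_{ij}$ and real symmetric exchange $J_{ij}$, both zero for $i=j$. The Hubbard operators $X_i^{pq}=|p\rangle\langle q|$ connect the local states $0,\uparrow,\downarrow,2$. With $C_\sigma=X^{0\sigma}+\sigma X^{-\sigma\,2}$ and $u=U-2\mu$, the Hubbard model is
\begin{equation}
H=-\sum_{ij\sigma}t_{ij}C^\dagger_{i\sigma}C_{j\sigma}
+\sum_i\Big(uX_i^{22}-\mu\sum_\sigma X_i^{\sigma\sigma}\Big).
\label{hub}
\end{equation}
The $t$--$J$ model acts in the space without the state $2$:
\begin{equation}
H=-\sum_{ij\sigma}t_{ij}X_i^{\sigma0}X_j^{0\sigma}
+\sum_{i<j}J_{ij}\big({\bf S}_i\cdot{\bf S}_j-\tfrac14\rho_i\rho_j\big)-\mu\rho .
\label{tJ}
\end{equation}
Here $\rho_i=\sum_\sigma X_i^{\sigma\sigma}$ and $\rho=\sum_i\rho_i$. The case $J=0$ is the $U=\infty$ Hubbard model.

Wiegmann \cite{Wiegmann} described each site by a unit spinor $z_i$, with direction ${\bf n}_i=\langle z_i|\boldsymbol\sigma|z_i\rangle$, and by a Grassmann hole field $\psi_i$. His Lagrangian is
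\begin{equation}
{\cal L}_W=\sum_i\big[\bp_i\partial_\tau\psi_i+\ov{z_i}{\dot z_i}(1-\bp_i\psi_i)\big]+A ,
\label{LW}
\end{equation}
where $A$ is the coherent state expectation value of $H$.

T\"ungler and Kopp \cite{TK} evaluated this integral for one site and $H=0$. With $N$ time slices they found $2^N+2$ instead of $3$. They added a pseudospin $w_i$, which mixes the states $0$ and $2$, and treated $u$ as a magnetic field acting on it. They concluded that pseudospin fluctuations apparently have to be retained even at $U=\infty$. Equivalent states were recently used by Yamasaki et al.\ \cite{YSBH}, who pass to the continuum by assuming slowly varying paths.

Ferraz and Kochetov \cite{FK} showed that the time sliced integral is correct without a pseudospin if the $SU(2|1)$ invariant measure is used. This measure contains a factor $1-\bp\psi$ on every slice. For one site, the Grassmann integration then produces a term $2^N$, which is compensated by a factor $2^{1-N}$ from the spin integration. Neither factor has a useful limit. It is known that formal continuum limits of coherent state integrals can give wrong answers \cite{WG}.

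Daubechies and Klauder \cite{DK}, and later Bodmann, Leschke and Warzel \cite{BLW}, obtained true Wiener integrals for spins. These describe the spin only in the limit of infinite diffusion constant, and they contain no holes. We use their idea in section \ref{proj}.

Exact stochastic representations are known for spin models \cite{HC,RG}, for bosonic product states \cite{CC} and for Slater determinants \cite{Juillet}. They reproduce a product of two even operators by ordinary noise. This is not possible for the hopping in (\ref{tJ}), whose two factors are odd. Brunner and Muramatsu \cite{BM} treated the holes as spinless fermions coupled to pseudospins, on a time lattice. Our method uses the fact that a weight which is correlated with the noise acts like a drift, as in Girsanov's theorem and in the stochastic gauges of \cite{DD}. The new step is to make this weight an operator on the holes, so that it passes a spin from one site to the next whenever a hole moves.

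\section{Coherent States}
\label{coh}

Let ${\cal F}$ be the Fock space of spinless fermions $f_i$. Its basis states $|K\rangle$ are labelled by the set $K$ of occupied sites. Following \cite{OG}, we write the full electron space as ${\cal F}\otimes(\mathbb C^2)^{\otimes L}$. The two basis vectors of $\mathbb C^2$ are called $\sigma=\uparrow,\downarrow$ at a site outside $K$, and $a=0,2$ at a site in $K$. Then $\rho_i=1-f_i^\dagger f_i$ and
\begin{equation}
X_i^{\sigma a}=f_i\otimes|\sigma\rangle\langle a|_i .
\end{equation}
The other Hubbard operators follow by taking adjoints and products.

For unit spinors $z_i,w_i$ we define an isometry from ${\cal F}$ into the electron space,
\begin{equation}
T(z,w)|K\rangle=|K\rangle\otimes\bigotimes_{i\notin K}|z_i\rangle\otimes\bigotimes_{i\in K}|w_i\rangle .
\label{T}
\end{equation}
It maps the Grassmann coherent states of ${\cal F}$ to the coherent states of \cite{TK}. In the constrained space we fix $|w_i\rangle=|0\rangle$ and write $T(z)$. The normalized invariant measure satisfies $\int dz_i\,|z_i\rangle\langle z_i|=\frac12$. Hence
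\begin{equation}
\int dz\;T\,2^{\rho}\,T^\dagger=1,\qquad\qquad 2^L\!\int dz\,dw\;TT^\dagger=1
\label{unity}
\end{equation}
in the constrained and in the full space, respectively. The operator $2^\rho$ corresponds to the extra factor of \cite{FK}. We shall need it only once, to close the trace.

Until section \ref{nogo} we work in the constrained space. The spinor $\tz=(-z_\downarrow^*,z_\uparrow^*)$ is orthogonal to $z$. For a set $R$ of sites let
\begin{equation}
T_R=\Big(\prod_{i\in R}\tz_i\cdot\frac{\partial}{\partial z_i}\Big)T .
\end{equation}
Thus $T_R|K\rangle$ is the state (\ref{T}) with the spins in $R$ reversed, and it is zero if $R$ contains a hole. The nonzero vectors $T_R|K\rangle$ form an orthonormal basis. Therefore
\begin{equation}
HT=\sum_RT_RH_R,\qquad H_R(z)=T_R^\dagger HT ,
\end{equation}
where the $H_R$ are operators on ${\cal F}$. We write $A=H_\emptyset$ and $B_i=H_{\{i\}}$. The decisive condition on $H$ is
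\begin{equation}
H_{\{i,j\}}=c_{ij}(z)\,\rho_i\rho_j\ \ \mbox{with numbers $c_{ij}(z)$},
\qquad H_R=0\ \ \mbox{for }|R|\ge3 .
\label{cond}
\end{equation}
We put $c_{ii}=0$. If (\ref{cond}) holds, then
\begin{equation}
HT=TA+\sum_iT_iB_i+\sum_{i<j}c_{ij}T_{ij}.
\label{key}
\end{equation}

Every sum of number conserving one- and two-site terms satisfies (\ref{cond}). Indeed, since $\ov{\tz_i}{z_i}=0$, a term contributes to $H_R$ only if it acts on all sites of $R$. For $R=\{i,j\}$ the final state has electrons at $i$ and $j$, and by number conservation so has the initial state. On such states the term acts only on the two spins.

In the $t$--$J$ model a hole hopping from $i$ to $j$ puts the spinor $z_j$ on site $i$. Expanding $z_j$ in the basis $z_i,\tz_i$ gives
\begin{equation}
-\sum_\sigma X_i^{\sigma0}X_j^{0\sigma}\,T=\big(\ov{z_i}{z_j}T+\ov{\tz_i}{z_j}T_i\big)f_j^\dagger f_i .
\label{hop}
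\end{equation}
On two occupied sites the exchange term is $J_{ij}/2$ times the transposition of the spins minus one. We find
\begin{align}
A&=\sum_{ij}t_{ij}\ov{z_i}{z_j}f_j^\dagger f_i
+\tfrac14\sum_{i<j}J_{ij}({\bf n}_i\cdot{\bf n}_j-1)\rho_i\rho_j-\mu\rho,\nonumber\\
B_i&=\sum_j\ov{\tz_i}{z_j}\big(t_{ij}f_j^\dagger f_i+\tfrac12J_{ij}\ov{z_j}{z_i}\rho_i\rho_j\big),\label{ABc}\\
c_{ij}&=\tfrac12J_{ij}\ov{\tz_i}{z_j}\ov{\tz_j}{z_i}.\nonumber
\end{align}

\section{Path Integral Representation}
\label{path}

\subsection{Continuum Version}

Let $H$ satisfy (\ref{cond}), and fix any $\nu>\sup_z\|c(z)\|$. For the $t$--$J$ model it suffices that $\nu>\frac12\max_i\sum_j|J_{ij}|$. For $J=0$ every $\nu>0$ is allowed. Stochastic differentials are taken in the sense of It\^o \cite{RY}.

The measure is the law of the diffusion
\begin{equation}
dz_i=\tz_i\,dW_i-\frac\nu2z_i\,d\tau,\qquad
dW_i\,dW_j^*=\nu\delta_{ij}\,d\tau,\qquad dW_i\,dW_j=-c_{ij}(z)\,d\tau .
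\label{dz}
\end{equation}
Such noises exist. For a complex vector $\alpha\neq0$, the prescribed variance of ${\rm Re}\sum_i\alpha_idW_i$ is $\frac12(\nu|\alpha|^2-{\rm Re}\,\alpha^Tc\,\alpha)\,d\tau>0$. The real covariance matrix therefore has a square root which is smooth in $z$, and we apply it to the increments of $2L$ real Brownian motions. Since $d|z_i|^2=0$, the solution stays on the unit spheres and exists for all times.

Along each path the holes evolve with the operator $M(\tau)$ on ${\cal F}$ defined by
\begin{equation}
dM=\Big[\Big(\frac\nu2\rho-A\Big)d\tau-\frac1\nu\sum_iB_i\,dW_i^*\Big]M,\qquad M(0)=1 .
\label{dM}
\end{equation}
This equation is linear with bounded coefficients, so all moments of $M$ are finite.

We abbreviate $T(\tau)=T(z(\tau))$. The map $T$ is holomorphic and of degree at most one in each $z_i$, and $z_i\cdot\partial T/\partial z_i=T\rho_i$. It\^o's formula gives
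\begin{equation}
dT=\sum_iT_i\,dW_i-\Big(\frac\nu2T\rho+\sum_{i<j}c_{ij}T_{ij}\Big)d\tau .
\end{equation}
The cross term of the product rule is $dT\,dM=-\sum_iT_iB_iM\,d\tau$. In $d(TM)$ the terms with $\nu\rho/2$ cancel, and the rest of the drift is the right hand side of (\ref{key}), with a minus sign. Thus
\begin{equation}
d(TM)=-H\,TM\,d\tau+\sum_i\Big(T_i\,dW_i-\frac1\nu TB_i\,dW_i^*\Big)M .
\label{dTM}
\end{equation}
The last term is the differential of a square integrable martingale. Averaging over the paths which start at $z$, we obtain
\begin{equation}
\E_z\big[T(\tau)M(\tau)\big]=e^{-\tau H}\,T(z).
\label{FK}
\end{equation}
Now we distribute $z(0)$ uniformly and use (\ref{unity}). This proves our main result:

{\it For every $H$ obeying (\ref{cond}) and every $\nu>\sup_z\|c(z)\|$,}
\begin{equation}
Z=\Tr e^{-\beta H}=\E\,{\cal W},\qquad
{\cal W}=\Tr_{\cal F}\big[2^\rho\,T(0)^\dagger T(\beta)\,M(\beta)\big].
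\label{Z}
\end{equation}
The factor which closes the trace is local:
\begin{equation}
2^\rho\,T(0)^\dagger T(\beta)=\prod_i\big(f_i^\dagger f_i+d_i\rho_i\big),\qquad d_i=2\ov{z_i(0)}{z_i(\beta)} .
\label{close}
\end{equation}
Hermiticity was not used, so (\ref{FK}) with $iH$ in place of $H$ gives the real time evolution.

Green's functions follow from $X_i^{0\sigma}T=z_{i\sigma}Tf_i^\dagger$, its adjoint and the Markov property. For $0\le\tau\le\beta$,
\begin{equation}
Z\,\langle X_i^{0\sigma}(\tau)X_j^{\sigma'0}\rangle
=\E\Big\{z_{i\sigma}(\tau)z^*_{j\sigma'}(0)
\Tr_{\cal F}\big[2^\rho f_jT(0)^\dagger T(\beta)M(\beta)M(\tau)^{-1}f_i^\dagger M(\tau)\big]\Big\}.
\end{equation}

The weight ${\cal W}$ obeys an explicit bound. Let $H$ be Hermitian with lowest eigenvalue $E_0$, and let $\|B_i(z)\|\le\gamma$ for all $i$ and $z$. The ranges of $T$ and of the $T_i$ are mutually orthogonal. By (\ref{dTM}), the quantity $m=\E\|TM|K\rangle\|^2$ therefore satisfies
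\[
\dot m\le\big[-2E_0+L(\nu+\gamma^2/\nu)\big]m .
\]
We sum over $K$, using $\sum_K2^{L-|K|}=3^L$ and $e^{-\beta E_0}\le Z$, and find
\begin{equation}
\big(\E|{\cal W}|^2\big)^{1/2}\le Z\,\Big(3\,e^{\beta(\nu+\gamma^2/\nu)/2}\Big)^L .
\label{var}
\end{equation}
For $J=0$ one may take $\gamma^2=\max_i\sum_j|t_{ij}|^2$. The bound is then best at $\nu=\gamma$.

\subsection{Discrete Version and Lagrangian}

For a fixed spin path, ${\cal W}$ is an integral over one Grassmann field. To see this, let $H$ be even and divide $[0,\beta]$ into $N$ slices of length $\epsilon$. We write $A$, $B_i$ and $\rho$ in normal order and replace $f^\dagger,f$ by $\bp_n,\psi_{n-1}$. The spins are taken at the beginning of slice $n$, and $\Delta W_i$ is the increment over that slice. Put
\begin{align}
S_n&=\epsilon\Big(A-\frac\nu2\rho\Big)+\frac1\nu\sum_iB_i\,\Delta W_i^*
-\frac{\epsilon}{\nu^2}\sum_{i<j}c_{ij}^*B_iB_j,\label{Sn}\\
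{\cal W}_N&=\int\prod_{n=0}^Nd\bp_n\,d\psi_n\,e^{-\bp_n\psi_n}
\prod_i\big(d_i-\bp_{i,0}\psi_{i,N}\big)\prod_{n=1}^Ne^{\bp_n\psi_{n-1}-S_n}.\label{WN}
\end{align}
In appendix \ref{slices} we prove that $\E|{\cal W}_N-{\cal W}|^2=O(1/N)$. The Grassmann integral thus converges by itself, before the spins are averaged and without any prefactor. Its Lagrangian is
\begin{equation}
{\cal L}={\cal L}_W-\frac\nu2\rho+\frac1\nu\sum_i\ov{\dot z_i}{\tz_i}B_i
-\frac1{\nu^2}\sum_{i<j}c^*_{ij}B_iB_j .
\label{Lag}
\end{equation}

Here we used $dW_i=\ov{\tz_i}{dz_i}$, which also shows that the noise is not an additional field. The Berry term of (\ref{LW}), taken with the midpoint rule, vanishes along the paths (\ref{dz}), because $\ov{z_i}{dz_i}+\frac12\ov{dz_i}{dz_i}=0$. The spinors are thus parallel transported, and the Berry phase appears as the phase of $d_i$. Constant changes of the phases of the $z_i$ preserve the measure and ${\cal W}$. Hence only the directions ${\bf n}_i(\tau)$ enter.

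For the $U=\infty$ Hubbard model we have $c=0$. The ${\bf n}_i$ are then independent Brownian motions on the sphere, with formal weight $\exp(-\int\dot{\bf n}_i^2\,d\tau/4\nu)$. Wiegmann's Lagrangian becomes exact after two replacements:
\begin{equation}
\mu\to\mu+\frac\nu2,\qquad
\ov{z_i}{z_j}\to\ov{z_i}{z_j}+\frac1\nu\ov{\dot z_i}{\tz_i}\ov{\tz_i}{z_j}.
\label{repl}
\end{equation}

\section{Integration over the Holes}

For $J\ne0$ the Lagrangian (\ref{Lag}) is not bilinear in $\psi$. For $J_{ij}\ge0$ there is a second representation which is. It combines our treatment of the hopping with the decoupling of the exchange by random rotations \cite{HC,RG}.

Take any $\nu>0$ and independent noises $W_i$, so that $dW_idW_j=0$. On each bond introduce four further independent real Brownian motions $\xi_{ij}=\xi_{ji}$ and ${\bf b}_{ij}={\bf b}_{ji}$, each of variance $J_{ij}\tau$. Let $\xi_i$, ${\bf b}_i$ and $J_i$ denote the sums over $j$. Define
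\begin{align}
dz_i&=\tz_i\,dW_i+\tfrac i2\,\boldsymbol\sigma\cdot d{\bf b}_i\,z_i-\big(\tfrac12\nu+\tfrac38J_i\big)z_i\,d\tau,\nonumber\\
\ell_i&=\big(\mu+\tfrac12\nu+\tfrac14J_i\big)\tau+\tfrac12\xi_i,\nonumber\\
dh_{ji}&=t_{ij}\big(\ov{z_i}{z_j}\,d\tau+\nu^{-1}\ov{\tz_i}{z_j}\,dW_i^*\big),\label{sde}\\
dg&=-e^{\ell}\,dh\,e^{-\ell}g,\qquad g(0)=1 .\nonumber
\end{align}
Here $g$, $h$ and $\ell={\rm diag}(\ell_i)$ are $L\times L$ matrices. Again $|z_i|=1$ is conserved.

Let $\Gamma(g)$ be the operator on ${\cal F}$ which transforms every orbital by $g$, and put $M=\exp(\sum_i\ell_i\rho_i)\,\Gamma(g)$. The operator $\Gamma(g)$ is a holomorphic polynomial in $g$, and $dW_i^*dW_j^*=0$. It therefore has no It\^o correction, and we find
\begin{align*}
dM&=\Big[\sum_i\rho_i\big\{(\mu+\tfrac12\nu+\tfrac38J_i)d\tau+\tfrac12d\xi_i\big\}
+\tfrac14\sum_{i<j}J_{ij}\rho_i\rho_j\,d\tau-\sum_{ij}f_j^\dagger f_i\,dh_{ji}\Big]M,\\
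dT&=\sum_i\big[T_i\,dW_i+i\,d{\bf b}_i\cdot{\bf S}_iT-(\tfrac12\nu+\tfrac38J_i)T\rho_i\,d\tau\big]
-\sum_{i<j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j\,T\,d\tau .
\end{align*}
The coefficients are again bounded. The only cross term in $d(TM)$ is $-\sum_{ij}t_{ij}\ov{\tz_i}{z_j}T_if_j^\dagger f_iM\,d\tau$. By (\ref{hop}) and $\rho_iT=T\rho_i$, the drift of $TM$ is $-HTM$. Thus (\ref{FK}) and (\ref{Z}) hold for this process as well.

Finally, $\langle K|\Gamma(g)|K\rangle$ is the principal minor of $g$ on $K$. The sum over $K$ in (\ref{Z}) is then the expansion of a determinant. {\it For the $t$--$J$ model with $J_{ij}\ge0$ and for every $\nu>0$,}
\begin{equation}
Z=\E\,\det\Big[\,g(\beta)+{\rm diag}\Big(2e^{\ell_i(\beta)}\ov{z_i(0)}{z_i(\beta)}\Big)\Big].
\label{det}
\end{equation}

\section{Atomic Limit and Two Sites}

We check (\ref{det}) in three cases. For $J=0$ the vector $y_i=e^{\nu\tau/2}z_i$ is a martingale, with $dy_i=e^{\nu\tau/2}\tz_i\,dW_i$. If also $t=0$, then $g=1$, and each site contributes
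\begin{equation}
1+2e^{\beta\mu}\,\E\ov{z(0)}{y(\beta)}=1+2e^{\beta\mu}.
\end{equation}
For $\mu=0$ this is the dimension $3$.

For two sites with $t=0$ and $J>0$, the term with two electrons is
\begin{equation}
\E\big[e^{\ell_1+\ell_2}\big]\;e^{-\beta\nu}\,\Tr e^{-\beta J({\bf S}_1+{\bf S}_2)^2/2}
=e^{2\beta\mu}\big(e^{\beta J}+3\big).
\end{equation}
These are the weights of the singlet and the triplet.

For two sites with $J=0$ and real $t$, we condition on the path up to time $s$. For $s'>s$,
\begin{equation}
\E\big[y_i(s')\,dh_{ji}(s)\,\big|\,s\big]
=t\,e^{\nu s/2}\big(z_i\ov{z_i}{z_j}+\tz_i\ov{\tz_i}{z_j}\big)ds=t\,y_j(s)\,ds .
\end{equation}
Each hop thus hands on the complete spinor. Iterating this in the Dyson series of $g$ gives the correct one-electron term $4e^{\beta\mu}\cosh\beta t$.

Suppose that the $1/\nu$ term in (\ref{repl}) is dropped. The mean of $|z\rangle\langle z|$ relaxes to $\frac12$ at the rate $2\nu$. In second order $t^2$ is then replaced by $\frac14t^2(1+e^{-2\nu|s-s'|})$. The $1/\nu$ term is therefore essential even for $\nu\to\infty$.

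\section{Exact Representation for Finite Interaction?}
\label{nogo}

We now ask whether a different diffusion or a different weight could cover more Hamiltonians. Let $x$ stand for $z$ in the constrained space and for $(z,w)$ in the full space. By a {\it diffusion representation} of $H$ we mean the following. The path $x(\tau)$ solves an It\^o equation with continuous coefficients, driven by finitely many real Brownian motions $b_k$. The weight solves
\[
dM=\Big[a_0(x)\,d\tau+\sum_ka_k(x)\,db_k\Big]M,\qquad M(0)=1,
\]
with arbitrary operators $a_k(x)$ on ${\cal F}$ which depend continuously on $x$. Equation (\ref{FK}) is required to hold for every starting point. This definition admits auxiliary white noise fields, and actions of any range and of any order in $\psi$.

We differentiate (\ref{FK}) at $\tau=0$. Since $T$ is holomorphic and of degree at most one in each $x_i$, It\^o's formula yields
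\begin{equation}
-HT=Ta_0+\sum_i\frac{\partial T}{\partial x_i}\cdot\Lambda_i
+\sum_{i<j}\frac{\partial^2T}{\partial x_i\,\partial x_j}\cdot\lambda_{ij}.
\label{gen}
\end{equation}
The components of $\Lambda_i$ are operators on ${\cal F}$. Those of $\lambda_{ij}=dx_i\,dx_j/d\tau$ are ordinary numbers.

We multiply (\ref{gen}) by $T_R^\dagger$. A term survives only if every site of $R$ has been differentiated. In the constrained space this gives $H_R=0$ for $|R|\ge3$, and $H_{\{i,j\}}=-\ov{\tz_i\otimes\tz_j}{\lambda_{ij}}\rho_i\rho_j$. Together with section \ref{path} we conclude: {\it a Hamiltonian in the constrained space has a diffusion representation if and only if it satisfies (\ref{cond}).}

The pair hopping term of order $t^2/U$ violates this condition. It moves a singlet $s$ from the sites $i,j$ to the sites $j,k$, and a hole from $k$ to $i$. Hence $H_{\{j,k\}}$ has an off-diagonal element proportional to $\ov{\tz_j\otimes\tz_k}{s}\ov{s}{z_i\otimes z_j}$.

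In the full space we define $T_R$ by replacing $z_i,w_i$ with $\tz_i,\tilde w_i$ for $i\in R$. The same argument shows that $T_{ij}^\dagger HT$ must be diagonal in the basis $|K\rangle$. Take a bond of the Hubbard model with $t_{ij}\ne0$, and choose $z_i=w_i=(1,0)$ and $z_j=w_j=(0,1)$. Then
\begin{equation}
\big|\langle\{j\}|T_{ij}^\dagger HT|\{i\}\rangle\big|
=\big|\langle\downarrow_i,0_j|H|0_i,\downarrow_j\rangle\big|=|t_{ij}|\neq0,
\end{equation}
which is a contradiction. {\it For finite $U$ and nonzero hopping, the Hubbard model has no diffusion representation with the states (\ref{T}).} The matrix element is a polynomial in $x$ and $x^*$, so (\ref{FK}) fails for almost every starting point. The proof also covers the smaller family with $w_i=z_i$.

\section{Projection for Large Local Interaction}
\label{proj}

In these cases we use the limit $\nu\to\infty$ of \cite{DK} and control its error. We treat all Hamiltonians
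\begin{equation}
H=\sum_i\big(uX_i^{22}-\mu\rho_i\big)+\sum_Yh_Y,\qquad u\ge0 ,
\label{Hgen}
\end{equation}
where $h_Y$ is even and Hermitian and acts on a set $Y$ of at least two sites. This includes (\ref{hub}) and the effective model with pair hopping. The case $u<0$ reduces to this one by exchanging the labels $0$ and $2$, up to a constant and a shift of $\mu$.

\subsection{The Wiener Integral}

We write $h_Y$ as a sum of products with one Hubbard operator for each site of $Y$. The substitutions
\begin{equation}
\begin{aligned}
X^{\sigma a}&\to2z_\sigma^*w_af, & X^{\sigma\sigma'}&\to(3z^*_\sigma z_{\sigma'}-\delta_{\sigma\sigma'})\,(1-f^\dagger f),\\
X^{a\sigma}&\to2w_a^*z_\sigma f^\dagger,\qquad & X^{aa'}&\to(3w_a^*w_{a'}-\delta_{aa'})\,f^\dagger f
\end{aligned}
\label{sub}
\end{equation}
turn it into a Hermitian operator $v_Y(x)$ on ${\cal F}$. These are contravariant symbols, as in \cite{Lieb,DK}. Indeed, the moments
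\[
\int dz\,z_\alpha z^*_\beta=\tfrac12\delta_{\alpha\beta},\qquad
\int dz\,z_\alpha z_\gamma z_\beta^*z_\delta^*=\tfrac16(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\delta}\delta_{\gamma\beta})
\]
give, site by site,
\begin{equation}
2^L\!\int dx\;T\,v_Y\,T^\dagger=h_Y .
\label{contra}
\end{equation}

Put $V=\sum_Yv_Y$ and $\kappa=\max_i\sum_{Y\ni i}\sup_x\|v_Y(x)\|$. For the Hubbard model $v_{ij}=4T^\dagger h_{ij}T$. This operator reverses the occupations of both $f_i$ and $f_j$, so its norm is the modulus of its largest matrix element. Now $h_{ij}$ maps $|w_i\rangle|z_j\rangle$ to a vector of norm $|t_{ij}|$. It maps $|z_i\rangle|z_j\rangle$ to a combination of $|2,0\rangle$ and $|0,2\rangle$ with coefficients of modulus at most $|t_{ij}|$. In both cases the overlap with a product state is at most $|t_{ij}|$, and the remaining elements follow from Hermiticity. Hence
\begin{equation}
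\kappa\le4\hat t,\qquad \hat t=\max_i\sum_j|t_{ij}| .
\end{equation}

The interaction $u$ is put into the measure. Let $z_i$ and $w_i'$ be independent solutions of (\ref{dz}) with $c=0$ and uniform starting points. Let $\chi_i$ be independent real Brownian motions of variance $2u\tau$, and set $w_i=(w'_{i0},\,e^{i\chi_i}w'_{i2})$. We define
\begin{equation}
\dot M=-\Big(V-\mu\rho-\frac{\nu L}2\Big)M,\quad M(0)=1,\qquad
Z_\nu=2^L\,\E\Tr_{\cal F}\big[T(0)^\dagger T(\beta)M(\beta)\big].
\label{Znu}
\end{equation}
The corresponding Lagrangian is
\begin{equation}
{\cal L}=\sum_i\Big[\bp_i\partial_\tau\psi_i+\big(\ov{z_i}{\dot z_i}-\mu\big)\rho_i
+\big(\ov{w_i}{\dot w_i}-i\dot\chi_i|w_{i2}|^2\big)\bp_i\psi_i-\frac\nu2\Big]+V .
\end{equation}
As before, the velocity terms add up to zero along our paths. Apart from a constant, this differs from the Lagrangian of \cite{TK} in two places. The hopping is multiplied by four, and the field $u$ on the pseudospin is replaced by $-i\dot\chi_i$. A large interaction thus means fast diffusion of the azimuth of the pseudospin.

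\subsection{Error Bound}

Let $D_z$ be the generator of (\ref{dz}) for one spinor. We identify $z$ with the matrix $(z,\tz)\in SU(2)$. Then $D_z=-\nu(R_x^2+R_y^2)$, where ${\bf R}$ is the angular momentum of right multiplications. Its eigenvalues are $-\nu[j(j+1)-R_z^2]$. With $\phi_i=\arg w_{i2}$ we define
\begin{equation}
k_i=-D_{z_i}-D_{w_i}-\frac\nu2-u\,\partial^2_{\phi_i}-\mu\rho_i,\qquad \hat H=\sum_ik_i+V .
\end{equation}
These are self-adjoint operators on square integrable functions $\Phi(x)$ with values in ${\cal F}$. The terms of $k_i$ commute with each other. Expanding $M$ in its Dyson series and using the Markov property gives the Feynman--Kac formula
\begin{equation}
(e^{-\beta\hat H}\Phi)(x)=\E_x\big[M(\beta)^\dagger\Phi(x(\beta))\big].
\label{FK2}
\end{equation}

We restrict $\hat H$ to those functions which acquire the factor $e^{-i\alpha\rho_i}$ under $z_i\to e^{i\alpha}z_i$, and $e^{-i\alpha(1-\rho_i)}$ under $w_i\to e^{i\alpha}w_i$. This space is invariant under the symbols (\ref{sub}), and it is a graded tensor product over the sites. For each value of $\rho_i$, one spinor has $|R_z|=\frac12$ and the other has $R_z=0$. The levels of $-D_{z_i}-D_{w_i}-\nu/2$ are therefore
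\begin{equation}
\nu\,[\,m^2-1+l(l+1)\,],\qquad m=1,2,\dots,\quad l=0,1,\dots,
\label{levels}
\end{equation}
with degeneracy $2m(2l+1)$ for each value of $\rho_i$.

Let $p_i$ project on the lowest level, and let $P=\prod_ip_i$. This level is spanned by $z^*_{i\sigma}$ for $\rho_i=1$ and by $w^*_{ia}$ for $\rho_i=0$. By (\ref{unity}), the map $\varphi\mapsto2^{L/2}T(x)^\dagger\varphi$ identifies the electron space unitarily with the range of $P$. On this range $k_i=uX_i^{22}-\mu\rho_i$. With (\ref{contra}) it follows that $P\hat HP=H$. By (\ref{FK2}), the real number $\Tr Pe^{-\beta\hat H}$ is the complex conjugate of (\ref{Znu}). Hence
\begin{equation}
Z_\nu=\Tr Pe^{-\beta\hat H}.
\end{equation}

It remains to estimate the higher levels. Put
\[
\theta(s)=\sum_{m\ge1}m\,e^{-s(m^2-1)}\sum_{l\ge0}(2l+1)e^{-sl(l+1)}-1 .
\]
The function $e^{2s}\theta(s)$ decreases, and $\theta(1)<1.11\cdot1.42-1<5e^{-2}$. Since $-u\partial_\phi^2\ge0$, we obtain for $\beta\nu\ge1$
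\begin{equation}
\frac{\Tr(1-p_i)e^{-\beta k_i}}{\Tr p_ie^{-\beta k_i}}
\le\frac{2(e^{\beta\mu}+1)\,\theta(\beta\nu)}{2e^{\beta\mu}+1}\le10\,e^{-2\beta\nu}.
\end{equation}
We now apply the inequality of appendix \ref{trace} with $\eta=\nu$. Let $F=-(\beta L)^{-1}\ln Z$, and define $F_\nu$ in the same way from $Z_\nu$. {\it For $\beta\nu\ge1$ and for all $L$, $\mu$ and $u\ge0$,}
\begin{equation}
0\le F-F_\nu\le\frac{\kappa^2}{2\nu}+\frac{10}\beta\,e^{-\beta(\nu-2\kappa)} .
\label{bound}
\end{equation}

For the Hubbard model on a fixed lattice, the order $1/\nu$ is sharp. Let $\varphi$ be a normalized eigenvector of $P\hat HP$ with eigenvalue $E$. Let $y$ be distributed according to the spectral measure of $\beta(\hat H-E)$ in $\varphi$. Then $\langle y\rangle=0$, and $\langle y^2\rangle=\beta^2\|(1-P)V\varphi\|^2$ does not depend on $\nu$. Since $V\varphi$ is a fixed polynomial, $\langle y^4\rangle=O(\nu^2)$, and so $\langle|y|^3\rangle=O(\nu)$. The bound $e^{-y}\ge1-y+y^2/(2+|y|)$ and the Schwarz inequality give
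\[
\langle e^{-y}\rangle-1\ge\frac{\langle y^2\rangle^2}{2\langle y^2\rangle+\langle|y|^3\rangle}
\]
whenever $\langle y^2\rangle>0$. This is the case for some $\varphi$, because after $V$ has moved an electron away from a site $j$, the function still depends on $z_j$. All other eigenvectors have $\langle e^{-y}\rangle\ge1$. Hence $Z_\nu-Z\ge{\rm const}/\nu$ for large $\nu$, with a positive constant.

\subsection{Infinite Interaction}

Let $F_\infty$ be the free energy per site of (\ref{Hgen}) projected onto the constrained space. Put $\kappa'=\max_i\sum_{Y\ni i}\|h_Y\|$. For $u>0$ we apply appendix \ref{trace} to $H$ itself, with $p_i=1-X_i^{22}$, $r=e^{-\beta u}$ and $\eta=u/2$. This gives
\[
0\le F_\infty-F\le\frac{\kappa'^2}u+\frac1\beta\,e^{-\beta(u/2-2\kappa')}.
\]
For the Hubbard model $\kappa'=2\hat t$. Adding (\ref{bound}), we arrive at
\begin{equation}
0\le F_\infty-F_\nu\le\frac{8\hat t^{\,2}}\nu+\frac{4\hat t^{\,2}}u
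+\frac1\beta\Big(10\,e^{-\beta(\nu-8\hat t)}+e^{-\beta(u/2-4\hat t)}\Big).
\label{final}
\end{equation}
The right hand side does not contain $L$. The integral (\ref{Znu}) therefore yields the $U=\infty$ free energy however $\nu$ and $U$ are sent to infinity. The convergence is uniform in the volume and down to zero temperature.

\section{Conclusions}

We have shown that a functional integral for Hubbard operators can be defined directly in continuous time. One Grassmann field and one spin direction per site suffice, and no fluctuations outside the constrained space have to be kept. The divergent factor $2^N$ of the time lattice is replaced by a finite shift of the chemical potential. A velocity dependent correction to the hopping makes the integral exact at finite diffusion constant. For the $t$--$J$ model this leads to the determinant formula (\ref{det}).

It is the constraint which makes this possible. A hole has no internal state, so a hop has to transfer only one spinor, and one noise can do this. At finite $U$ a spin and a pseudospin must be exchanged at the same instant, which no diffusion achieves. There the bounds (\ref{bound}) and (\ref{final}) replace the projection prescription of \cite{TK}.

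The weights remain complex, and (\ref{var}) allows fluctuations which grow exponentially with $\beta L$. The formulas do not remove the fermion sign problem.

\appendix

\section{Continuum Limit of the Grassmann Integral}
\label{slices}

Let $R_n$ be the operator on ${\cal F}$ with normal symbol $e^{-S_n}$. Its coherent state kernel is $e^{\bp_n\psi_{n-1}-S_n}$, and the kernel of (\ref{close}) is $\prod_i(d_i+\bp_i\psi_i)$. By the usual trace formula for Grassmann kernels, (\ref{WN}) is ${\cal W}$ with $M(\beta)$ replaced by $R_N\cdots R_1$.

Let $Q_n$ be the exact propagator of (\ref{dM}) over slice $n$. Let $\E_n$ be the expectation conditioned on the path up to the beginning of that slice. The increments $\Delta W_i$ have mean zero and Gaussian tails on the scale $\epsilon^{1/2}$, since their quadratic variation is $O(\epsilon)$. The coefficients are smooth, and $z$ moves by $O(\epsilon^{1/2})$ during a slice. In particular,
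\[
\E_n\Delta W_i^*\Delta W_j^*=-\epsilon c^*_{ij}+O(\epsilon^{3/2}).
\]
When $e^{-S_n}$ is expanded, this contribution cancels the last term of (\ref{Sn}). Therefore
\[
R_n=1-\frac1\nu\sum_iB_i\Delta W_i^*+O(\epsilon),\qquad
\E_nR_n=1+\epsilon\Big(\frac\nu2\rho-A\Big)+O(\epsilon^{3/2}).
\]
The first estimate holds in conditional mean square, and both are uniform in the past of the path. Iterating the integral form of (\ref{dM}) once gives the same two expansions for $Q_n$. For $\delta_n=R_n-Q_n$ it follows that
\[
\E_n\|\delta_n\|^2\le C\epsilon^2,\qquad\|\E_nR_n^\dagger\delta_n\|\le C\epsilon^{3/2},\qquad
\|\E_nR_n^\dagger R_n\|\le1+C\epsilon .
\]
Here and below the constants do not depend on $n$ or $N$.

The error $e_n=R_n\cdots R_1-M(n\epsilon)$ obeys $e_n=R_ne_{n-1}+\delta_nM((n-1)\epsilon)$. Its mean square Hilbert--Schmidt norm $s_n$ therefore satisfies
\[
s_n\le(1+C\epsilon)s_{n-1}+C'\epsilon^{3/2}s_{n-1}^{1/2}+C'\epsilon^2
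\le(1+C''\epsilon)s_{n-1}+C''\epsilon^2 .
\]
Since $s_0=0$ and $N\epsilon=\beta$, we obtain $s_N=O(\epsilon)$. The closing factor is bounded, so $\E|{\cal W}_N-{\cal W}|^2=O(1/N)$.

\section{A Trace Inequality}
\label{trace}

Let $\hat H=\sum_ik_i+\sum_Yv_Y$ act on a graded tensor product of $L$ local spaces. Each $k_i$ is even and self-adjoint and commutes with an even projector $p_i$ of finite rank. Each $v_Y$ is even, bounded and Hermitian, and acts on a set $Y$ with $|Y|\ge2$. With $q_i=1-p_i$ we assume
\[
\Tr q_ie^{-\beta k_i}\le r\,\Tr p_ie^{-\beta k_i},\qquad \sum_{Y\ni i}\|v_Y\|\le\kappa .
\]
Let $P=\prod_ip_i$, and let $Z_P$ be the partition function of $P\hat HP$ on the range of $P$. We claim that for every $\eta>0$
\begin{equation}
Z_P\le\Tr Pe^{-\beta\hat H}\le\Tr e^{-\beta\hat H}
\le Z_P\exp\Big[L\Big(\frac{\beta\kappa^2}{2\eta}+r\,e^{\beta(\eta+2\kappa)}\Big)\Big].
\label{ineq}
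\end{equation}

The first inequality is Jensen's inequality in an eigenbasis of $P\hat HP$. The second holds because $e^{-\beta\hat H}$ is positive. For the third we may assume $\kappa>0$. With $p_Y=\prod_{i\in Y}p_i$, the Schwarz inequality for the off-diagonal blocks of $v_Y$ gives
\[
v_Y\ge p_Yv_Yp_Y-\|v_Y\|\Big[\frac\kappa\eta+\Big(1+\frac\eta\kappa\Big)(1-p_Y)\Big].
\]
We sum over $Y$, using $1-p_Y\le\sum_{i\in Y}q_i$ and $\sum_Y\|v_Y\|\le\kappa L/2$:
\begin{equation}
\hat H\ge\sum_i\big[k_i-(\eta+\kappa)q_i\big]+\sum_Yp_Yv_Yp_Y-\frac{\kappa^2L}{2\eta}.
\label{lower}
\end{equation}

The right hand side commutes with every $p_i$. Consider the sector in which $q_i=1$ exactly on a set $I$. All couplings which touch $I$ vanish there. The trace over this sector therefore factorizes into single-site traces on $I$ and the projected partition function $Z^{(I)}$ of the remaining sites. Restoring these couplings within the range of $P$ changes the Hamiltonian by at most $\kappa|I|$ in norm. Hence
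\[
Z^{(I)}\prod_{i\in I}\Tr p_ie^{-\beta k_i}\le e^{\beta\kappa|I|}Z_P .
\]
By (\ref{lower}) and the min--max principle,
\[
\Tr e^{-\beta\hat H}\le e^{\beta\kappa^2L/2\eta}\,Z_P\sum_I\big(r\,e^{\beta(\eta+2\kappa)}\big)^{|I|}.
\]
The sum equals $(1+re^{\beta(\eta+2\kappa)})^L$, which proves (\ref{ineq}).

\end{document}
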